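\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Principal eigenvalues for arbitrary rough kernels]
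{Generalized principal eigenvalues on $\Rd$ for arbitrary rough nonlocal kernels: a dichotomy and sharp existence criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second order elliptic operators on $\Rd$ with a nonlocal term given by an arbitrary finite kernel of locally compact support. We first show that the generalized principal eigenvalue is either $-\infty$ or the limit of the Dirichlet eigenvalues of large balls. We then prove that positive eigenfunctions exist up to this limit for every potential if and only if a large-scale Harnack inequality holds. We also determine the exact relation between the growth of the coefficients and the length of the jumps which guarantees a principal eigenfunction for all kernels. Counterexamples show that both the convergence of the Dirichlet eigenvalues and the existence of a principal eigenfunction can fail.
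\end{abstract}

\maketitle

\section{Introduction}

The generalized principal eigenvalue $\lambda_1$ of an elliptic operator is defined through positive supersolutions, following Nussbaum--Pinchover \cite{NP} and Berestycki--Nirenberg--Varadhan \cite{BNV}. For a local operator on $\Rd$ it equals the limit $\lambda_\infty$ of the Dirichlet eigenvalues of large balls, and it has a positive eigenfunction; see Berestycki--Rossi \cite{BR} and Pinsky \cite{Pin}. Both facts come from the Harnack inequality. Nonlocal analogues have been studied by D\'avila--Quaas--Topp \cite{DQT} for operators of fractional order, and by Coville--Hamel \cite{CH} and Tong--Zhou \cite{TZ} for dispersal operators with a drift. This article concerns the operator
\begin{equation}\label{E-I}
\cI f(x)=\Tr\bigl(a(x)\nabla^2f(x)\bigr)+b(x)\cdot\nabla f(x)+c(x)f(x)
+\int_\Rd\bigl(f(x+z)-f(x)\bigr)\,\nu(x,\D z),
\end{equation}
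where $\nu(x,\cdot)$ is a finite, possibly singular, measure with locally compact support.

Such operators can violate the Harnack inequality, as observed by Arapostathis--Caffarelli--Pang--Zheng \cite[Section~1]{ACPZ}. Arapostathis--Biswas \cite{AB} developed the Dirichlet theory, and constructed eigenfunctions on $\Rd$ under Lyapunov or near-monotonicity conditions. The work closest to ours is that of Arapostathis--Biswas--Roychowdhury \cite{ABR}, who ask whether $\lambda_1=\lambda_\infty$ and whether $\lambda_1$ has a positive eigenfunction. Their main theorem \cite[Theorem~2.3]{ABR} answers both questions affirmatively, and gives an eigenfunction for every $\lambda\le\lambda_1$, in three cases: $\nu$ has a locally bounded density satisfying a positivity condition; $d=1$; or the jumps point inwards on an exhaustion of $\Rd$. The Harnack estimates behind it require $a$ to be locally Lipschitz. They also treat bounded jumps whose rate decays rapidly \cite[Theorem~2.4]{ABR}, obtaining an eigenfunction under a spectral gap at infinity.

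We settle both questions for general kernels. Theorem~\ref{T-dich} shows that $\lambda_1=\lambda_\infty$ whenever $\lambda_1>-\infty$, with no structural or growth hypothesis. By Theorem~\ref{T-ex1}, the remaining case $-\infty=\lambda_1<\lambda_\infty$ does occur. Theorem~\ref{T-char} characterizes the triples $(a,b,\nu)$ for which the conclusions of \cite[Theorem~2.3]{ABR} hold for every potential $c$. Theorem~\ref{T-frost} gives an explicit sufficient condition, which includes both classes of kernels in that theorem and all translation invariant kernels, with $a$ only continuous. For kernels with no structure at all, Theorems~\ref{T-growth} and~\ref{T-ex2} identify the exact growth condition under which a principal eigenfunction must exist. For instance, suppose that $d\ge3$, the coefficients and the jump rate are bounded, $a$ is uniformly elliptic and H\"older continuous, and the jumps satisfy $|z|\le1+\kappa|x|$. Then every such operator has a principal eigenfunction if and only if
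\[
\kappa<\frac{2}{d-2}.
\]
The standard facts that we use are collected in Appendix~\ref{App}.

\section{Convergence of the Dirichlet eigenvalues}

Since \cite[Theorem~2.3]{ABR} covers $d=1$, we let $d\ge2$. The following assumption, which is that of \cite{ABR}, is in force throughout.

\begin{assumption}\label{A}
\leavevmode
\begin{itemize}
\item[(i)] The matrix $a$ is symmetric, positive definite and continuous. The coefficients $b$ and $c$ are measurable and locally bounded.
\item[(ii)] $\nu(x,\cdot)$ is a nonnegative Borel measure depending measurably on $x$, and $\nu(x)\coloneqq\nu(x,\Rd)$ is locally bounded. The supports of $\nu(x,\cdot)$ stay in a bounded set when $x$ does.
\end{itemize}
\end{assumption}

We write
\[
\sL f=\Tr(a\nabla^2f)+b\cdot\nabla f,\qquad Nf(x)=\int_\Rd f(x+z)\,\nu(x,\D z),\qquad \sA=\sL+c-\nu(x).
\]
Thus $\cI=\sA+N$. We also put $\cI_\circ=\cI-c$. A supersolution of $\cI$ in an open set $D$ is a function $u\in C(\Rd)\cap W^{2,d}_\loc(D)$ with $\cI u\le0$ a.e.\ in $D$. Solutions and subsolutions are defined likewise. Unless a set is specified, sign conditions refer to all of $\Rd$. In particular, a nonnegative supersolution satisfies $\sA u\le0$ in $D$. We abbreviate $B_r(0)$ to $B_r$.

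Let $\lambda(\cI,D)$ be the supremum of those $\lambda$ for which $\cI+\lambda$ has a nonnegative supersolution in $D$ that is positive in $D$. It decreases as $D$ increases, so
\[
\lambda_1\coloneqq\lambda(\cI,\Rd)\ \le\ \lambda_\infty\coloneqq\lim_{n\to\infty}\lambda(\cI,B_n)<\infty .
\]
The questions raised in \cite{ABR} are the following.
\begin{itemize}
\item[\textbf{Q1.}] Do $\lambda_1$ and $\lambda_\infty$ coincide?
\item[\textbf{Q2.}] If $\lambda_1$ is finite, does $\cI\varphi+\lambda_1\varphi=0$ have a positive solution in $\Rd$?
\end{itemize}

We begin with a weak Harnack inequality whose exponent does not depend on the ellipticity constants. The proof uses Landis' method of Riesz potentials as barriers \cite{Lan}. We call a compactly supported measure $\mu$ \emph{$\beta$-Frostman} if $\sup_{y,r}r^{-\beta}\mu(B_r(y))<\infty$.

\begin{lemma}\label{L-weak}
Let $\beta>d-2$. There is $s=s(d,\beta)>1$ with the following property. For every $R\ge1$ and every $\beta$-Frostman measure $\mu$ on $\bar B_R$, there is a constant $C$ such that
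\[
\norm{u}_{L^s(\mu)}\le C\inf_{B_1}u
\]
whenever $u\ge0$ and $\sA u\le0$ in $B_{R+1}$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(d-2,\beta)$ and put $\sA^-=\sL-(c-\nu)^-$, so that $\sA^-u\le0$. Let $|z|_y=(z\cdot a(y)^{-1}z)^{1/2}$ and $k_y(x)=|x-y|_y^{-\sigma}$. Then
\[
\Tr\bigl(a(y)\nabla^2k_y(x)\bigr)=\sigma(\sigma+2-d)\,|x-y|_y^{-\sigma-2}.
\]
By the uniform continuity of $a$ on $\bar B_{R+1}$, there is $r_0\le\frac12$ such that $\sA^-k_y\ge0$ for $y\in\bar B_R$ and $0<|x-y|<2r_0$. Choose $C_1$ and then $\delta\le r_0/2$ such that, for $y\in\bar B_R$, we have $k_y(x)\le C_1$ if $|x-y|\ge r_0/2$, and $k_y(x)\ge2C_1$ if $|x-y|\le2\delta$. By a finite covering we may assume that $\supp\mu\subset\bar B_\delta(x_0)$ with $x_0\in\bar B_R$.

Let $t>0$, let $Z=\{u\ge t\}\cap\supp\mu$, and suppose that $\mu(Z)>0$. Since $\sigma<\beta$, the function $w=\int_Zk_y\,\mu(\D y)$ is continuous. Splitting the integral at distance $\mu(Z)^{1/\beta}$ gives $w\le C_2\,\mu(Z)^{1-\sigma/\beta}$. The function
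\[
\frac{t\,\bigl(w-C_1\mu(Z)\bigr)}{C_2\,\mu(Z)^{1-\sigma/\beta}}
\]
is a subsolution of $\sA^-$ in $B_{r_0}(x_0)\setminus Z$. It is at most $t$ on $Z$ and nonpositive on $\partial B_{r_0}(x_0)$, so it lies below $u$ in $B_{r_0}(x_0)$. Since $w\ge2C_1\mu(Z)$ in $B_\delta(x_0)$, we obtain
\[
t\,\mu(Z)^{\sigma/\beta}\le C\inf_{B_\delta(x_0)}u\le C'\inf_{B_1}u,
\]
where the last step applies \eqref{A3} along a chain of balls. This weak type bound proves the lemma for any $s\in(1,\beta/\sigma)$.
\end{proof}

Apply the lemma to Lebesgue measure, and use \eqref{A1} with $p=1$. We find that if $u\ge0$ and $\sA u\le0$ in $B_{R+2}$, then
\begin{equation}\label{E-two}
u(x)\le C_R\Bigl(r^{-d}\inf_{B_1}u+r\norm{\sA u}_{L^d(B_r(x))}\Bigr),\qquad x\in B_R,\quad 0<r\le1 .
\end{equation}
The powers of $r$ here do not depend on $R$. This allows us to answer Q1.

\begin{theorem}\label{T-dich}
Either $\lambda_1=-\infty$ or $\lambda_1=\lambda_\infty$. In particular, $\lambda_1=\lambda_\infty$ whenever $c$ is bounded above.
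\end{theorem}

\begin{proof}
Let $\lambda_1>-\infty$. After adding a constant to $c$, we have $\lambda_1>1$ and a positive $\phi$ with $\cI\phi\le-\phi$ in $\Rd$. For $n\ge2$, let $\cG_n$ be the Green operator of $\cI$ in $B_n$ (Lemma~\ref{L-Dir}). Let $\psi_n$ be the Dirichlet eigenfunction of $B_n$, normalized by $\inf_{B_1}\psi_n=1$. Fix a nonzero $f_0\in C_c(B_1)$ with $0\le f_0\le\min(1,\phi)$. Since $\cG_n\phi\le\phi$ and $\cG_n\psi_n=\psi_n/\lambda(\cI,B_n)$, we have
\[
0\le\cG_n^jf_0\le\min\bigl(\phi,\lambda_\infty^{-j}\psi_n\bigr),\qquad j\ge1 .
\]
By \eqref{A4} and a diagonal argument, the functions $\cG_n^jf_0$ converge locally uniformly along a subsequence of $n$. The limits $f_j$ satisfy
\begin{equation}\label{E-fj}
\cI f_j=-f_{j-1}\ \text{ in }\Rd,\qquad 0\le f_j\le\phi,\qquad \inf_{B_1}f_j\le\lambda_\infty^{-j}.
\end{equation}
Define
\[
\kappa=\sup_{R\ge1}\ \limsup_{j\to\infty}\Bigl(\sup_{B_R}f_j\Bigr)^{1/j}.
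\]
The bound $f_j\le\phi$ gives $\kappa\le1$. We claim that $\kappa\le1/\lambda_\infty$.

Fix $t\in(0,1)$. We have $-\sA f_j=Nf_j+f_{j-1}\ge0$. By \eqref{E-two} with $r=t^j$, for each $R$ there are $R'$ and $C$, independent of $j$, such that
\[
\sup_{B_R}f_j\le C\Bigl(t^{-dj}\lambda_\infty^{-j}+t^{2j}\sup_{B_{R'}}(f_j+f_{j-1})\Bigr).
\]
Take $j$th roots, let $j\to\infty$, and take the supremum over $R$. This gives $\kappa\le\max(t^{-d}/\lambda_\infty,\,t^2\kappa)$. As $\kappa$ is finite and $t<1$, it follows that $\kappa\le t^{-d}/\lambda_\infty$. Letting $t\uparrow1$ proves the claim.

Now let $0<\lambda<\lambda_\infty$. By the claim, $u=\sum_{j\ge1}\lambda^jf_j$ converges locally uniformly, and hence in $W^{2,d}_\loc(\Rd)$ by \eqref{A4}. From \eqref{E-fj} we get $\cI u+\lambda u=-\lambda f_0$, and $u>0$ by the strong maximum principle. Thus $\lambda_1\ge\lambda$, which proves that $\lambda_1=\lambda_\infty$. Finally, the test function $1$ shows that $\lambda_1\ge-\sup c$.
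\end{proof}

\begin{remark}
The equality $\lambda_1=\lambda_\infty$ is a hypothesis in Theorems~3.2, 3.4\,(ii) and~3.7 of \cite{ABR}. Since $\lambda_1>-\infty$ is a standing assumption there, that hypothesis can be deleted.
\end{remark}

\section{Existence of positive eigenfunctions}

\begin{definition}
We say that $\cI$ has \emph{property} (E) if $\cI\varphi+\lambda\varphi=0$ has a positive solution in $\Rd$ for every real $\lambda\le\lambda_\infty$.
\end{definition}

Such solutions lie in $W^{2,p}_\loc(\Rd)$ for all $p<\infty$. Property (E) forces $\lambda_1=\lambda_\infty$, and is equivalent to the two conclusions of \cite[Theorem~2.3]{ABR} taken together. All hypotheses below are preserved when a constant is added to $c$. To prove (E) it is therefore enough to solve $\cI\varphi=0$ when $\lambda_\infty\ge0$. We use the following approximation.

\begin{lemma}\label{L-appr}
Let $\lambda_\infty\ge0$. There are positive continuous functions $u_n$ with
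\[
\sA u_n+N(\Ind_{B_n}u_n)=0\ \text{ in }B_{n+1},\qquad u_n(0)=1 .
\]
In any fixed ball, $\cI u_n=0$ for all large $n$. If $\limsup_n\sup_{B_R}u_n<\infty$ for every $R$, then $\cI\varphi=0$ has a positive solution in $\Rd$.
\end{lemma}

\begin{proof}
The operator $\cI_nf=\sA f+N(\Ind_{B_n}f)$ is of the form \eqref{E-I}. The Dirichlet eigenfunction of $\cI$ in $B_{n+2}$ is a supersolution of $\cI_n$, and is positive on $\bar B_{n+1}$. So $\cI_n$ has a Green operator $\cG$ in $B_{n+1}$. The solution $1+\cG(\cI_n1)$ is positive by Lemma~\ref{L-Dir} and the strong maximum principle, and we normalize it. The remaining assertions follow from Assumption~\ref{A}\,(ii) and \eqref{A4}.
\end{proof}

We first allow arbitrary potentials. The relevant hypothesis involves only $a$, $b$ and $\nu$.
\begin{itemize}
\item[(H)] For every $R\ge1$ there are $R'>R$ and $C$ such that $\sup_{B_R}u\le Cu(0)$ for every nonnegative solution of $\cI_\circ u=0$ in $B_{R'}$.
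\end{itemize}
The next lemma transfers (H) from $\cI_\circ$ to $\cI$. It plays the role of the conditional gauge estimates in \cite{CZ}, and its first step is an optimization in the manner of Hedberg \cite{Hed}.

\begin{lemma}\label{L-gauge}
Let $\rho\ge1$, let $\cG$ be the Green operator of $\cI_\circ$ in $B=B_\rho$, and let $\vartheta=\frac{d}{d+1}$. There is a constant $C$ such that $\cG u\le C(1+u)^\vartheta$ in $B$ for every nonnegative solution of $\cI u=0$ in $B_{\rho+1}$ with $u(0)=1$.
\end{lemma}

\begin{proof}
Put $v=1+u$ and $\kappa=1+\sup_{B_{\rho+1}}|c|$, so that $(\cI_\circ-\kappa)v\le0$. By Lemma~\ref{L-weak}, $\norm{v}_{L^s(B)}\le C$ for some $s>1$. For $t\ge0$, let $G_t$ be the Green operator in $B$ of the local operator $\sL-\nu(x)-\kappa-t$, and let $G=G_0$.

\smallskip\noindent\textbf{Step 1.} Let $t\ge1$, $v_0=v$ and $v_{i+1}=tG_tv_i$. The maximum principle gives $v_1\le v$, and hence $v_{i+1}\le v_i$ for all $i$. It also gives $v_{i+1}\le tGv_i$. The resolvent identity reads $Gv_i=t^{-1}v_{i+1}+Gv_{i+1}$. Therefore
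\[
Gv\le d\,t^{-1}v+t^dG^{d+1}v .
\]
Since $G$ maps $L^p(B)$ boundedly into $W^{2,p}(B)$ for $1<p<\infty$, the Sobolev embedding shows that $G^{d+1}v\le C$. At a point $x\in B$ we choose $t=v(x)^{1/(d+1)}$, and obtain $Gv\le Cv^\vartheta$.

\smallskip\noindent\textbf{Step 2.} Let $Tf=GN(\Ind_Bf)$. By the maximum principle, $Tv\le v$ and $G(\nu+\kappa)\le1$. So $T1\le q\coloneqq\sup_B\frac{\nu}{\nu+\kappa}<1$, and the Green operator of $\cI_\circ-\kappa$ in $B$ is $\mathcal R=\sum_{i\ge0}T^iG$. H\"older's inequality gives
\[
T^i(v^\vartheta)\le(T^iv)^\vartheta(T^i1)^{1-\vartheta}\le q^{i(1-\vartheta)}v^\vartheta .
\]
Together with Step~1, this yields $\mathcal Rv\le Cv^\vartheta$.

\smallskip\noindent\textbf{Step 3.} For $0<\sigma\le1$ we have $\mathcal R(v^\sigma)\le(\mathcal Rv)^\sigma(\mathcal R1)^{1-\sigma}\le Cv^{\sigma\vartheta}$. Hence $\mathcal R^iv\le C_iv^{\vartheta^i}$. Fix $k$ with $d\vartheta^k\le1$. Then $\norm{\mathcal R^kv}_{L^d(B)}\le C$, and so $\cG\mathcal R^kv\le C$. Since $v\ge1$, the lemma follows from the resolvent identity $\cG=\sum_{i=1}^k\kappa^{i-1}\mathcal R^i+\kappa^k\cG\mathcal R^k$.
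\end{proof}

\begin{theorem}\label{T-char}
Fix $a$, $b$ and $\nu$. The operator $\cI_\circ+c$ has property \textup{(E)} for every locally bounded $c$ if and only if \textup{(H)} holds.
\end{theorem}

\begin{proof}
Assume (H), and let $R$ and $R'$ be as there. Let $u\ge0$ solve $\cI u=0$ in $B_{R'+1}$ with $u(0)=1$. Let $\cG$ be the Green operator of $\cI_\circ$ in $B_{R'}$. Then $h=u-\cG(cu)$ solves $\cI_\circ h=0$ in $B_{R'}$ and equals $u$ outside, so $h\ge0$. By Lemma~\ref{L-gauge}, $|h-u|\le C(1+u)^\vartheta$. Thus $h(0)\le C$, and (H) gives $u\le C+C(1+u)^\vartheta$ in $B_R$. As $\vartheta<1$, this bounds $u$ in $B_R$. Lemma~\ref{L-appr} now yields (E).

Conversely, suppose that (H) fails for some $R\ge1$. We construct a locally bounded $c$ such that $\lambda_\infty\ge0$, while $\cI_\circ+c$ has no positive supersolution in $\Rd$.

\smallskip\noindent\textbf{Step 1.} Let $\mathcal U$ be the cone of nonnegative, compactly supported $u\in W^{2,d}(\Rd)$ for which $\cI_\circ u$ is locally bounded. For all $\rho\ge R$ and $\epsilon>0$ there is $u\in\mathcal U$ with
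\begin{equation}\label{E-bad}
\cI_\circ u=0\ \text{ in }B_{\rho+1},\qquad u(0)\le\epsilon,\qquad \sup_{B_R}u\ge1/\epsilon .
\end{equation}
Indeed, take a solution in a much larger ball that violates (H). Normalize it, and multiply it by a smooth cutoff which is supported in that ball and equals $1$ on $B_{\rho+1}$ and on all points reached from $B_{\rho+1}$ by a jump.

There is also a positive $\phi\in C^2(\Rd)$ which tends to $0$ at infinity and satisfies $\cI_\circ\phi\ge0$ outside $B_1$. To see this, put $\phi(x)=\exp(-\int_1^{|x|}\D t/\zeta(t))$ for $|x|\ge1$, where $0<\zeta\le1$ and $|\zeta'|\le\frac12$. With $\hat x=x/|x|$ we have
\[
\zeta^2\phi^{-1}\cI_\circ\phi\ge\tfrac12\,\hat x\cdot a\hat x-\zeta\,\bigl(\Tr a+|b|+\nu(x)\bigr).
\]
This is nonnegative if $\zeta$ is small enough and decays fast enough.

\smallskip\noindent\textbf{Step 2.} Let $\Phi=\phi+u$, where $u\in\mathcal U$ and $u(0)\le1$. Put $c_\Phi=-\cI_\circ\Phi/\Phi$ and $A=\phi(0)+2$. We claim that there are arbitrarily large $\rho$, and for each of them a $\delta>0$, with the following property. If $c$ is locally bounded and $\norm{c-c_\Phi}_{L^d(B_\rho)}\le\delta$, then $\lambda(\cI_\circ+c,B_\rho)\ge0$, and every positive supersolution $v$ of $\cI_\circ+c$ in $\Rd$ satisfies
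\begin{equation}\label{E-low}
\sup_{B_R}v\ge\frac1{2A}\Bigl(\inf_{B_1}v\Bigr)\sup_{B_R}\Phi .
\end{equation}

Choose a ball $Q\subset B_1$ on which $\Phi\le A$, and let $\cJ=\cI_\circ+c_\Phi-\Ind_Q$. Then $\cJ\Phi=-\Ind_Q\Phi$. So $\cJ$ has a Green operator $\cG_\rho$ in $B_\rho$, and $w_\rho=\cG_\rho(\Ind_Q\Phi)\le\Phi$ increases with $\rho$. The function $z=\Phi-\lim_\rho w_\rho$ satisfies $0\le z\le\Phi$ and $\cJ z=0$ in $\Rd$. We show that $z=0$.

Take $\varrho\ge1$ such that $u$ is supported in $B_\varrho$. Then $c_\Phi\le0$ outside $B_\varrho$. Let $t=\max_{\bar B_\varrho}z/\Phi$. For $\epsilon>0$, the function $z-t\Phi-\epsilon$ is a subsolution of $\cJ$ outside $\bar B_\varrho$, and it is negative on $\bar B_\varrho$ and near infinity. By Lemma~\ref{L-Dir}, $z\le t\Phi$ everywhere. The supersolution $t\Phi-z$ has a zero, so it vanishes identically. Applying $\cJ$ gives $t=0$, and thus $z=0$.

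Consequently $\sup_{B_R}w_\rho>\frac12\sup_{B_R}\Phi$ for all large $\rho$. Fix such a $\rho$, put $V=c-c_\Phi$, and let $\cG'_\rho$ be the Green operator of $\cI_\circ+c_\Phi$ in $B_\rho$. If $\norm V_{L^d(B_\rho)}$ is small, the contraction principle in $C(\bar B_\rho)$ solves
\[
y=\Phi+\cG'_\rho(Vy),\qquad w=w_\rho+\cG_\rho(Vw),
\]
with $y>0$ and $\sup_{B_R}w>\frac12\sup_{B_R}\Phi$. Since $(\cI_\circ+c)y=0$ in $B_\rho$, we get $\lambda(\cI_\circ+c,B_\rho)\ge0$. Moreover $(\cJ+V)w=-\Ind_Q\Phi$ in $B_\rho$, whereas
\[
(\cJ+V)v\le-\Ind_Qv\le-A^{-1}\Bigl(\inf_{B_1}v\Bigr)\Ind_Q\Phi .
\]
Lemma~\ref{L-Dir} gives $v\ge A^{-1}(\inf_{B_1}v)\,w$, which proves \eqref{E-low}.

\smallskip\noindent\textbf{Step 3.} Start with $\Phi_0=\phi$, $\rho_0=R$ and $\delta_0=1$, and write $c_k=c_{\Phi_k}$. For $k\ge1$, let $\Phi_k=\Phi_{k-1}+u_k$, where $u_k$ satisfies \eqref{E-bad} with $\rho=\rho_{k-1}$ and some $\epsilon\le2^{-k}$. In $B_{\rho_{k-1}}$ we have $c_k=c_{k-1}\Phi_{k-1}/\Phi_k$, and hence
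\[
|c_k|\le|c_{k-1}|,\qquad |c_k-c_{k-1}|\le|c_{k-1}|\min(1,u_k/\phi).
\]
Lemma~\ref{L-weak} gives $\norm{u_k}_{L^1(B_{\rho_{k-1}})}\le C\epsilon$, with $C$ independent of $\epsilon$. We can thus choose $\epsilon$ so that
\[
\norm{c_k-c_{k-1}}_{L^d(B_{\rho_{k-1}})}\le2^{-k}\min_{i<k}\delta_i .
\]
Then we choose $\rho_k\ge\rho_{k-1}+1$ and $\delta_k$ by Step~2, applied to $\Phi_k$.

The $c_k$ converge in $L^d_\loc$ to a locally bounded $c$, and $\norm{c-c_k}_{L^d(B_{\rho_k})}\le\delta_k$ for every $k\ge1$. Hence $\lambda_\infty\ge0$. Since $\sup_{B_R}\Phi_k\ge2^k$, \eqref{E-low} shows that a positive supersolution in $\Rd$ would be unbounded in $B_R$. So none exists, and (E) fails.
\end{proof}

We next give an explicit condition on $\nu$ which implies (H) for all $a$ and $b$.
\begin{itemize}
\item[(F)] For every $R\ge1$ there are a bounded open set $D\supset B_R$, an open set $U\supset\bar D$ and $\beta>d-2$ such that, for every compact $K\subset U$, the measure
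\[
\mu_K(A)=\int_K\nu\bigl(x,(A\setminus D)-x\bigr)\,\D x
\]
has compact support in $U$ and is $\beta$-Frostman.
\end{itemize}

\begin{example}
Hypothesis (H3) of \cite{ABR} provides arbitrarily large domains $D$ such that all jumps from a neighbourhood $U$ of $\bar D$ land in $D$. Then $\mu_K=0$, and (F) holds. It also holds, with $U=\Rd$, in the following cases.
\begin{itemize}
\item[(i)] $\nu(x,\cdot)$ has a density whose $L^p$ norm is locally bounded in $x$, for some $p>d/2$. Here $\beta=d-d/p$. This contains hypothesis (H1) of \cite{ABR}, without its positivity requirement.
\item[(ii)] On each compact set of $x$, the measures $\nu(x,\cdot)$ are dominated by a single finite measure. Here $\beta=d$ by Fubini's theorem. This contains all translation invariant kernels, including atomic ones.
\end{itemize}
\end{example}

The proof below is an $L^p$ bootstrap. A bootstrap of this kind was used for invariant densities in \cite[Section~2.3]{ACPZ}, for translation invariant kernels and for kernels as in (i).

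\begin{theorem}\label{T-frost}
Hypothesis \textup{(F)} implies \textup{(H)}, and hence property \textup{(E)} for all $a$, $b$ and $c$.
\end{theorem}

\begin{proof}
Take $c=0$, and fix $R$, $D$, $U$ and $\beta$ as in (F). For $u\ge0$ write $S=\sup_Du\ge u(0)$. Call $p$ \emph{good} if for every compact $K\subset U$ there are $R'$ and $C$ such that $\norm{Nu}_{L^p(K)}\le CS$ for all nonnegative solutions in $B_{R'}$. By H\"older's inequality,
\begin{equation}\label{E-Nu}
\norm{Nu}_{L^p(K)}\le C\bigl(S+\norm u_{L^p(\mu_K)}\bigr).
\end{equation}
So Lemma~\ref{L-weak} provides a good $p>1$.

Let $p>1$ be good. By \eqref{A4} and Lemma~\ref{L-weak}, the $W^{2,p}$ norm of $u$ in a neighbourhood of $\supp\mu_K$ is at most $CS$, provided $R'$ is large. If $2p<d$, then \eqref{A5} and \eqref{E-Nu} show that $q=\beta p/(d-2p)$ is good, and $q/p>\beta/(d-2)>1$. If $2p=d$, we first decrease $p$ slightly. After finitely many steps we reach a good $p>d/2$. Then $W^{2,p}$ embeds in $L^\infty$, and so $d$ is good.

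Let $K\subset U$ be a compact neighbourhood of $\bar D$. For all small $r$, \eqref{E-two} now gives $S\le C(r^{-d}u(0)+rS)$, with $C$ independent of $r$. Choosing $r\le1/(2C)$ proves (H).
\end{proof}

We now drop all structural conditions on $\nu$ and restrict the growth of the data instead. Let $\omega,\gamma\colon[0,\infty)\to[1,\infty)$ be nondecreasing, and put
\[
\Omega(R)=\int_0^R\omega(t)\,\D t,\qquad \theta=1-\frac2d .
\]

\begin{definition}
The class $\mathfrak C(\omega,\gamma)$ consists of the operators for which there are $\Lambda\ge1$ and $\eta\in(0,1]$ such that
\begin{gather}
\Lambda^{-1}I\le a(x)\le\Lambda I,\quad |b(x)|^2+|c(x)|+\nu(x)\le\Lambda\,\omega(|x|)^2,\quad \supp\nu(x,\cdot)\subset\bar B_{\gamma(|x|)},\label{E-C1}\\
|a(x)-a(y)|\le\Lambda\bigl(\omega(|x|)\,|x-y|\bigr)^\eta\quad\text{for }|y|\le|x| .\label{E-C2}
\end{gather}
\end{definition}

Write $\exp^{\circ k}$ for the $k$th iterate of the exponential, and consider the following condition.
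\begin{itemize}
\item[(G)] For every $R_0\ge1$, the sequence $R_{k+1}=R_k+\gamma(R_k)$ satisfies
\[
\begin{cases}
\sum_{k\ge0}\theta^k\,\Omega(R_k)<\infty&\text{if }d\ge3,\\[3pt]
\Omega(R_k)\le\exp^{\circ k}(A)\ \text{ for some $A\ge1$ and all $k$}&\text{if }d=2 .
\end{cases}
\]
\end{itemize}
We need a scale invariant form of \eqref{E-two} with the optimal power of $r$. Put $g(r)=r^{2-d}$ if $d\ge3$, and $g(r)=1+\log(1/r)$ if $d=2$.

\begin{lemma}\label{L-sharp}
Suppose that $\Lambda^{-1}I\le a\le\Lambda I$, $|b|+|c-\nu|\le\Lambda$ and $|a(x)-a(0)|\le\Lambda|x|^\eta$ in $B_2$. If $u\ge0$ and $-M\le\sA u\le0$ in $B_2$, then
\[
u(0)\le C(d,\Lambda,\eta)\Bigl(g(r)\inf_{B_1}u+r^2M\Bigr),\qquad 0<r\le1 .
\]
Without the H\"older condition, this holds with $r^{-\alpha}$ in place of $g(r)$, where $\alpha=\alpha(d,\Lambda)$.
\end{lemma}

\begin{proof}
By \eqref{A1} and \eqref{A2}, $u(0)\le C(\inf_{B_r}u+r^2M)$. The last assertion therefore follows from \eqref{A3}. For the first, it remains to show that $\inf_{B_r}u\le Cg(r)\inf_{B_1}u$ for small $r$.

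Let $f(t)=t^{2-d}-t^{2-d+\eta/2}$ if $d\ge3$, and $f(t)=\log(1/t)+t^{\eta/2}$ if $d=2$. We use the notation $|x|_0$ and $\sA^-$ from the proof of Lemma~\ref{L-weak}. The function $\Tr(a(0)\nabla^2[f(|x|_0)])$ is a positive multiple of $|x|_0^{\eta/2-d}$, and the remaining terms of $\sA^-[f(|x|_0)]$ are $O(|x|^{\eta-d})$. So there is a small $r_0$ such that $f$ is decreasing and comparable to $g$ on $(0,r_0]$, and $\sA^-[f(|x|_0)]\ge0$ for $0<|x|_0<r_0$. If $r'=r/\sqrt\Lambda<r_0/2$, the maximum principle gives
\[
u(x)\ge\frac{f(|x|_0)-f(r_0)}{f(r')}\,\inf_{B_r}u\qquad\text{for }r'\le|x|_0\le r_0 .
\]
As $\{|x|_0<r'\}\subset B_r$, it follows that $\inf_{B_r}u\le Cg(r)u(x)$ whenever $|x|_0\le r_0/2$. One application of \eqref{A3} completes the proof.
\end{proof}

\begin{theorem}\label{T-growth}
Property \textup{(E)} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\cI\in\mathfrak C(\omega,\gamma)$, and \textup{(G)} holds.
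\item[(b)] $\cI$ satisfies \eqref{E-C1}, and $\Omega(R_k)^{1/k}\to1$ for every $R_0\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda_\infty\ge0$, and let $u=u_n$ be as in Lemma~\ref{L-appr}. The function
\[
M(R)=\max\{u(x)\colon|x|\le\min(R,n)\}\ge1
\]
is bounded in $R$. We must bound $M(R)$ independently of $n$. The constants below do not depend on $n$, $R$ or $\delta$.

\smallskip\noindent\textbf{Step 1.} Let $|x|\le\min(R,n)$, $0<\delta\le1$ and $s=\delta/(2\omega(R+2))$. We claim that
\begin{equation}\label{E-back}
\inf_{B_s(x)}u\le m\coloneqq\delta^{-\alpha}\E^{C\Omega(R+3)} .
\end{equation}
Start from $u(0)=1$ and follow the segment from $0$ to $x$. On its part in $\{j\le|y|\le j+1\}$, use balls of radius $1/(2\omega(j+2))$ whose consecutive centres are at most half a radius apart. By \eqref{A3}, each of the at most $5\omega(j+2)$ steps increases the infimum by a bounded factor. Passing to this radius from the previous one costs a factor $C\omega(j+2)^\alpha$. Passing to the radius $s$ at the end costs $C(\omega(R+2)/\delta)^\alpha$. Both $\sum_{j\le R}\omega(j+2)$ and $\omega(R+2)$ are at most $\Omega(R+3)$, so \eqref{E-back} follows.

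\smallskip\noindent\textbf{Step 2.} Put $\hat\gamma(R)=R+\gamma(R)$ and $M'=M(\hat\gamma(R+\delta))$. In $B_{2s}(x)$ we have $0\le-s^2\sA u\le\Lambda M'$. In case (a), apply Lemma~\ref{L-sharp} to $u(x+s\,\cdot)$ with $r=(M')^{-1/d}$. This gives
\begin{equation}\label{E-rec}
M(R)\le Cm\,(M')^\theta\quad(d\ge3),\qquad M(R)\le Cm\,(1+\log M')\quad(d=2).
\end{equation}

\smallskip\noindent\textbf{Step 3.} Fix $R>0$. Let $t_0=R$, $t_{k+1}=\hat\gamma(t_k+2^{-k-1})$, and $R_0=R+4$. Since $\hat\gamma(t+h)\ge\hat\gamma(t)+h$ for $h\ge0$, induction gives $t_k+2^{-k}+3\le R_k$. The sequence $\ell_k=\log M(t_k)$ is nonnegative and bounded.

If $d\ge3$, then \eqref{E-rec} with $\delta=2^{-k-1}$ gives
\[
\ell_k\le C\bigl(1+k+\Omega(R_k)\bigr)+\theta\ell_{k+1}.
\]
Since $\theta^k\ell_k\to0$, we obtain $\ell_0\le C\sum_k\theta^k(1+k+\Omega(R_k))$. This is finite and independent of $n$.

If $d=2$, put $E_k=\exp^{\circ k}(A)\ge k+1$. Then $\ell_k\le2CE_k+\log(1+\ell_{k+1})$. Choose $K\ge1$ with $K\ge2C+1+\log(2K)$. The inequality $\ell_{k+1}\le KE_{k+1}$ implies $\ell_k\le KE_k$, and it holds for large $k$. So $\ell_0\le KA$. This proves (a).

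In case (b), use the last assertion of Lemma~\ref{L-sharp} with $r=(M')^{-1/(\alpha+2)}$. We obtain the first inequality in \eqref{E-rec} for every $d\ge2$, with $\alpha/(\alpha+2)$ in place of $\theta$. The resulting series converges by the root test.
\end{proof}

\begin{example}\label{Ex-G}
Let $d\ge3$ and $\kappa\ge0$. For $\omega=1$ and $\gamma(R)=1+\kappa R$, condition (G) is equivalent to $\kappa<\frac2{d-2}$. For $\gamma=1$ and $\omega(R)=\E^{\kappa R}$, it is equivalent to $\E^\kappa<\frac d{d-2}$. If $d=2$ and $\omega=1$, it holds for $\gamma(R)=\E^R$ and fails for $\gamma(R)=\exp(\E^R)$.

Case (b) applies whenever $\omega$ grows polynomially and $\gamma(R)=o(R)$. It therefore removes from \cite[Theorem~2.4]{ABR} the decay of the jump rate, the spectral gap at infinity, and the uniform continuity of $a$.
\end{example}

\section{Counterexamples and sharpness of the hypotheses}

Sources or jumps concentrated on tiny balls are the usual way to violate the Harnack inequality; see Foondun \cite[Section~7]{Foo} and \cite[Section~1]{ACPZ}. We link such jumps into infinitely many finite chains. Each chain produces a tall peak in a fixed ball, but the peaks are too thin to push the Dirichlet eigenvalues below zero.

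For $k\ge1$, let $\Gamma_k$ be the decaying fundamental solution of $k^2-\Delta$, and let $h_k(t)=(1+t)^{-(d-1)/2}\E^{-kt}$. We use the standard bounds
\begin{equation}\label{E-Bes}
\begin{gathered}
\Gamma_k\le\Gamma_1,\qquad C_k^{-1}h_k(|x|)\le\Gamma_k(x)\le C_k(1+|x|^{-d})h_k(|x|),\\
(\Gamma_k*\Ind_{B_1})(x)\asymp h_k(|x|),\qquad h_k(|x-y|)\,h_k(|y|)\le h_k(|x|),
\end{gathered}
\end{equation}
and $\Gamma_k(x)\asymp g(|x|)$ for $|x|\le2$. Let $e(r)$ be the mean over $B_r$ of $|B_r|^{-1}\Gamma_1*\Ind_{B_r}$. It is continuous, and $e(r)\asymp g(r)$ for $r\le1$.

Fix a nondecreasing $\gamma\ge1$ and $R_0\ge1$, and let $R_{j+1}=R_j+\gamma(R_j)$. For $n\ge1$ and $j\ge0$, put
\[
\rho_j=R_j+2+2^{-j-2},\qquad m_j=h_1(\rho_j),\qquad q_{n,j}=\varepsilon\,2^{-n(d+1)-\frac n{j+1}-dj}\,h_2(\rho_j),
\]
where $\varepsilon=\varepsilon(d)>0$ is small. We shall use balls $Q_{n,j}$ with centres $\rho_j(\cos2^{-n},\sin2^{-n},0,\dots,0)$ and radii $r_{n,j}\le2^{-n-j-5}$. For any such radii, $Q_{n,j}$ is at distance at least $2^{-n-3}$ from every other ball of the family, and
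\begin{equation}\label{E-range}
|y-x|\le\gamma(R_j)\le\gamma(|x|)\qquad\text{for }x\in Q_{n,j},\ y\in Q_{n,j+1}.
\end{equation}
For small $\varepsilon$ we have $q_{n,j}\,e(2^{-n-j-5})<1$. So for each $p\ge1$ there is a smallest $r$ with $q_{n,j}e(r)=p$, and $r\le2^{-n-j-5}$. We call it the radius associated with $p$.

Given weights $W_{n,j}\ge1$, we build the $n$th chain as follows. Let $p_{n,0}=\E^{n^2}$. Once $p_{n,j}\ge1$ is defined, let $r_{n,j}$ be its associated radius, and put $Y_{n,j}=q_{n,j}/|Q_{n,j}|$.
\begin{itemize}
\item If $Y_{n,j}>W_{n,j}m_{j+1}$, set $p_{n,j+1}=Y_{n,j}/(W_{n,j}m_{j+1})$ and continue.
\item Otherwise the chain stops. Set $L_n=j+1$ and $p_{n,L_n}=0$, and let $r_{n,L_n}$ be the radius associated with $1$.
\end{itemize}
In either case,
\begin{equation}\label{E-w}
w_{n,j}\coloneqq\frac{Y_{n,j}}{m_{j+1}+p_{n,j+1}}\le W_{n,j}.
\end{equation}
Suppose that every chain stops and that $\sup_nW_{n,j}<\infty$ for each $j$. Write $\langle v\rangle_{n,j}$ for the mean of $v$ over $Q_{n,j}$, and define
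\[
\cJ=\Delta-1+\widetilde N,\qquad \widetilde Nv=\sum_{n\ge1}\sum_{j<L_n}w_{n,j}\,\langle v\rangle_{n,j+1}\,\Ind_{Q_{n,j}} .
\]
By \eqref{E-range} and \eqref{E-w}, $\cJ$ is of the form \eqref{E-I} and satisfies Assumption~\ref{A}. Its jumps have length at most $\gamma(|x|)$.

\begin{lemma}\label{L-chain}
The following hold.
\begin{itemize}
\item[(a)] Let $f_n=\sum_{j<L_n}Y_{n,j}\Ind_{Q_{n,j}}$, $k\in\{1,2\}$, $s_n\in[0,1]$, and $V=\Gamma_k*(\varepsilon\Ind_{B_1}+\sum_ns_nf_n)$. Then $\langle V\rangle_{n,j}\le h_k(\rho_j)+s_np_{n,j}$ for $j\le L_n$.
\item[(b)] $\lambda(\cJ,B)>0$ for every ball $B$.
\item[(c)] Let $k\ge1$, and let $v$ be a positive supersolution of $\cJ+1-k^2$ in $\Rd$. Put $\kappa_k=\inf_{B_1\setminus\{0\}}\Gamma_k/\Gamma_1>0$. Then there is $\delta>0$ such that
\[
\sup_{B_{\rho_0+1}}v\ge\delta\,\kappa_k^{L_n}\,\E^{n^2-(k-1)\rho_{L_n}}\qquad\text{for all }n .
\]
\end{itemize}
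\end{lemma}

\begin{proof}
(a) The source on $Q_{n,j}$ itself contributes at most $s_nq_{n,j}e(r_{n,j})=s_np_{n,j}$ if $j<L_n$. There is no such source if $j=L_n$. By \eqref{E-Bes} and the separation of the balls, all other sources together contribute at most
\[
Ch_k(\rho_j)\Bigl(\varepsilon+\sum_{n',j'}\frac{2^{dn'}q_{n',j'}}{h_k(\rho_{j'})}\Bigr)\le3C\varepsilon\,h_k(\rho_j),
\]
where $C=C(d)$. We take $\varepsilon\le1/(3C)$.

(b) Let $V$ be as in (a), with $k=1$ and all $s_n=1$. It is bounded below on $B$ by a positive constant, although it is not locally bounded above. By (a) and \eqref{E-w}, $\widetilde NV\le\sum_nf_n$. Suppose that $\lambda(\cJ,B)\le0$, let $\psi$ be the Dirichlet eigenfunction, and let $t=\sup\psi/V\in(0,\infty)$. Since $(1-\Delta)\psi\le\widetilde N\psi$ in $B$, the maximum principle for $1-\Delta$ gives
\[
\psi\le\Gamma_1*(\Ind_B\widetilde N\psi)\le t\,\Gamma_1*\sum_nf_n .
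\]
Hence $\psi+t\varepsilon\,\Gamma_1*\Ind_{B_1}\le tV$. As $\psi$ is bounded and vanishes outside $B$, we get $(1+\delta)\psi\le tV$ for some $\delta>0$. This contradicts the definition of $t$.

(c) We have $(k^2-\Delta)v\ge\widetilde Nv\ge0$. Comparison with $\Gamma_k$ outside $B_1$ gives $v\ge\delta_1h_k(|x|)$ for some $\delta_1>0$. For $j<L_n$, comparison also gives $v\ge\Gamma_k*(\Ind_{Q_{n,j}}\widetilde Nv)$, because the right side vanishes at infinity. Averaging over $Q_{n,j}$, we obtain
\[
\langle v\rangle_{n,j}\ge\kappa_k\,w_{n,j}|Q_{n,j}|\,e(r_{n,j})\,\langle v\rangle_{n,j+1}
=\frac{\kappa_k\,p_{n,j}}{m_{j+1}+p_{n,j+1}}\,\langle v\rangle_{n,j+1}.
\]
Multiply these inequalities and use $p_{n,j}\ge1$ for $j<L_n$. This gives
\[
\langle v\rangle_{n,0}\ge\kappa_k^{L_n}\,\E^{n^2}\,\frac{\langle v\rangle_{n,L_n}}{m_{L_n}}\prod_{j\ge1}(1+m_j)^{-1}.
\]
The product is positive since $\sum_jm_j<\infty$. Also $\langle v\rangle_{n,L_n}\ge\delta_2\,m_{L_n}\E^{-(k-1)\rho_{L_n}}$, with $\delta_2>0$ independent of $n$. This proves (c).
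\end{proof}

Our first application shows that Q1 has a negative answer in general. So the first alternative in Theorem~\ref{T-dich} cannot be omitted.

\begin{theorem}\label{T-ex1}
For every $d\ge2$ there is an operator satisfying Assumption~\ref{A}, with $a=I$, $b=0$ and jumps of length at most $1$, for which $\lambda_1=-\infty$ and $\lambda_\infty\ge0$.
\end{theorem}

\begin{proof}
Take $\gamma=1$, $R_0=1$, and weights $W_{n,j}=W_j$ independent of $n$, chosen inductively. If $Y_{n,n-1}$ is defined, it depends only on $W_0,\dots,W_{n-2}$, and we set $W_{n-1}=\max(1,Y_{n,n-1}/m_n)$. Otherwise we set $W_{n-1}=1$. Then $L_n\le n$ and $\rho_{L_n}\le n+4$. For every $k\ge1$, the lower bound in Lemma~\ref{L-chain}\,(c) tends to infinity with $n$. Hence $\cJ$ has $\lambda_1=-\infty$, while $\lambda_\infty\ge0$ by Lemma~\ref{L-chain}\,(b).
\end{proof}

The second application answers Q2 in the negative. It shows that (G) is necessary in Theorem~\ref{T-growth}\,(a), and that $\beta=d-2$ cannot be allowed in (F).

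\begin{theorem}\label{T-ex2}
Suppose that \textup{(G)} fails for $(\omega,\gamma)$. Then there is $\cI\in\mathfrak C(\omega,\gamma)$, with $a=I$ and $\nu(x)\le1$, such that $\lambda_1=\lambda_\infty=0$ and $\cI$ has no positive supersolution in $\Rd$. In particular, $\cI$ has no principal eigenfunction. Moreover, for every compact $K$, the measure $A\mapsto\int_K\nu(x,A-x)\,\D x$ is $(d-2)$-Frostman.
\end{theorem}

\begin{proof}
Choose $R_0$ for which the requirement in (G) fails. Since $j\le R_j$ and $\rho_j\le4R_j$, there is $C_1=C_1(d)$ such that
\begin{equation}\label{E-logs}
\log(1/m_j)\le C_1R_j,\qquad \log(1/q_{n,j})\le C(n)+C_1R_j .
\end{equation}
Here and below, $C(n)$ denotes constants independent of $j$.

\smallskip\noindent\textbf{Step 1: the weights.} Let $\tau_0$ be the continuous function that equals $R_j$ on $[\rho_j-\frac14,\rho_j+\frac14]$, is linear between these intervals, and equals $R_0$ to the left of $\rho_0$. Its slope is at most $\frac83$. Mollify it at scale $\frac18$ to obtain $\tau$. Then $\tau'$ and $\tau''$ are bounded, $\tau=R_j$ on $[\rho_j-\frac18,\rho_j+\frac18]$, and $\tau(t)\le t-1$ for $t\ge\rho_0$. Put
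\[
\Psi(x)=d(C_1+1)\int_0^1\Omega\bigl(\tau(|x|)+y\bigr)\,\D y .
\]
Then $\Psi\in W^{2,\infty}_\loc(\Rd)$ is constant in $B_{\rho_0}$, and $|\nabla\Psi|+|\Delta\Psi|\le C\omega(|x|)$. On $Q_{n,j}$ it takes a constant value $\Psi_j$, which increases with $j$ and satisfies
\begin{equation}\label{E-Psi}
\Psi_j\ge d(C_1+1)\,\Omega(R_j)\ge d(C_1+1)R_j .
\end{equation}
For integers $j_n>n$ to be chosen, let
\[
W_{n,j}=1\quad(j<j_n),\qquad W_{n,j}=\E^{\Psi_{j+1}-\Psi_j}\quad(j\ge j_n),\qquad s_n=\E^{-\rho_{j_n}} .
\]
The numbers $Y_{n,j}$ with $j\le n$ do not depend on $j_n$. We choose $j_n$ so large that
\begin{equation}\label{E-sn}
s_nY_{n,j}\le1\qquad\text{for all $j\le n$ for which $Y_{n,j}$ is defined.}
\end{equation}

\smallskip\noindent\textbf{Step 2: every chain stops.} Suppose that the $n$th chain does not stop, and drop the index $n$. Since $g(r_j)\le Ce(r_j)=Cp_j/q_j$ and $q_j\le1$, we have
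\[
Y_j\le C(p_j/q_j)^{1/\theta}\quad(d\ge3),\qquad Y_j\le\exp(Cp_j/q_j)\quad(d=2).
\]
Put $z_j=\log p_j+\Psi_j-C_1R_j$. By \eqref{E-Psi}, we have $z_j\ge\log p_j+C_1R_j+\Omega(R_j)$ and $2z_j\ge\Psi_j$. For $j\ge j_n$, the definition of $p_{j+1}$ and \eqref{E-logs} give
\[
z_{j+1}\le\log Y_j+\Psi_j .
\]

If $d\ge3$, it follows that
\[
\theta z_{j+1}\le z_j+C(n)+2C_1R_j-(1-\theta)\Psi_j\le z_j+C(n)-\Omega(R_j).
\]
Multiplying by $\theta^j$ and summing over $j\ge j_n$, we find that $\sum_j\theta^j\Omega(R_j)<\infty$.

If $d=2$, it follows that $z_{j+1}\le C(n)\E^{z_j}$, with $C(n)\ge1$. Then $y_j=z_j+\log(2C(n))$ satisfies $y_{j+1}\le\E^{y_j}$ for $j\ge j_n$. So $\Omega(R_j)\le\exp^{\circ j}(A)$ for all $j$, if $A$ is large.

In both cases we have contradicted the choice of $R_0$. Hence $\cJ$ is well defined.

\smallskip\noindent\textbf{Step 3: the eigenvalues of $\cJ$.} Let $V$ be as in Lemma~\ref{L-chain}\,(a), with $k=2$ and the $s_n$ of Step~1. The function $\sum_ns_nf_n$ is integrable. It is locally bounded by \eqref{E-sn}, because for each $j$ only finitely many $n$ satisfy $n<j$. So $V\in W^{2,d}_\loc(\Rd)$, and $V\ge C^{-1}h_2(|x|)$. On $Q_{n,j}$ with $j<L_n$ we have
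\[
\widetilde NV\le w_{n,j}\bigl(h_2(\rho_{j+1})+s_np_{n,j+1}\bigr).
\]
If $j\ge j_n$, then $h_2(\rho_{j+1})\le s_nm_{j+1}$, so the right side is at most $s_nY_{n,j}$. If $j<j_n$, then $w_{n,j}\le1$, so it is at most $CV+s_nY_{n,j}$. Therefore
\[
\cJ V=3V-\varepsilon\Ind_{B_1}-\sum_ns_nf_n+\widetilde NV\le(3+C)V .
\]
Thus $\lambda_1>-\infty$. Theorem~\ref{T-dich} and Lemma~\ref{L-chain}\,(b) give $\lambda_1=\lambda_\infty\ge0$. By Lemma~\ref{L-chain}\,(c) with $k=1$, for which $\kappa_1=1$, the operator $\cJ$ has no positive supersolution in $\Rd$. Hence $\lambda_1=\lambda_\infty=0$.

\smallskip\noindent\textbf{Step 4: conjugation.} Let $\cI u=\E^\Psi\cJ(\E^{-\Psi}u)$. This preserves the conclusions of Step~3. The kernel of $\cI$ is
\[
\nu(x,\D z)=w_{n,j}\,\E^{\Psi_j-\Psi_{j+1}}\,\frac{\Ind_{Q_{n,j+1}}(x+z)}{|Q_{n,j+1}|}\,\D z\qquad\text{for }x\in Q_{n,j},\ j<L_n,
\]
and it vanishes for all other $x$. The coefficients are $a=I$, $b=-2\nabla\Psi$ and $c=|\nabla\Psi|^2-\Delta\Psi-1+\nu(x)$. By \eqref{E-w}, $\nu(x)\le1$. By \eqref{E-range} and Step~1, $\cI\in\mathfrak C(\omega,\gamma)$.

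It remains to check the Frostman bound. The jumps from $Q_{n,j}$ spread a mass of at most $q_{n,j}/(m_{j+1}+p_{n,j+1})$ uniformly over $Q_{n,j+1}$. The fraction of this mass in any ball of radius $t$ is at most
\[
\min\bigl(1,(t/r_{n,j+1})^d\bigr)\le(t/r_{n,j+1})^{d-2}\le Ct^{d-2}e(r_{n,j+1})
=Ct^{d-2}\,\frac{\max(1,p_{n,j+1})}{q_{n,j+1}} .
\]
So the mass in that ball is at most
\[
Ct^{d-2}\frac{q_{n,j}}{m_{j+1}\,q_{n,j+1}}=C'(j)\,t^{d-2}\,2^{-\frac n{(j+1)(j+2)}} .
\]
This is summable in $n$, and a compact set $K$ involves only finitely many $j$.
\end{proof}

\begin{remark}
By Theorems~\ref{T-growth} and~\ref{T-ex2}, three statements are equivalent: condition (G); property (E) for all operators in $\mathfrak C(\omega,\gamma)$; and an affirmative answer to Q2 for all operators in $\mathfrak C(\omega,\gamma)$. With Example~\ref{Ex-G}, this gives the threshold $\kappa<\frac2{d-2}$ stated in the introduction.
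\end{remark}

\appendix
\section{Local estimates and the Dirichlet problem}\label{App}

Suppose that $\Lambda^{-1}I\le a\le\Lambda I$ and $r|b|+r^2|c-\nu|\le\Lambda$ in $B_{2r}(x)$, and that $u\ge0$ and $\sA u\le0$ there. The local maximum principle and the weak Harnack inequality \cite[Theorems~9.20 and~9.22]{GT} state that
\begin{align}
u(x)&\le C_p\bigl(r^{-d/p}\norm u_{L^p(B_r(x))}+r\norm{\sA u}_{L^d(B_r(x))}\bigr)\quad\text{for all }p>0,\label{A1}\\
r^{-d/p_0}\norm u_{L^{p_0}(B_r(x))}&\le C\inf_{B_r(x)}u\quad\text{for some }p_0>0 .\label{A2}
\end{align}
Here $p_0$ and $C$ depend only on $d$ and $\Lambda$, and $C_p$ depends also on $p$. With $\alpha=d/p_0$, \eqref{A2} implies that
\begin{equation}\label{A3}
\inf_{B_\varrho(y)}u\le C(r/\varrho)^\alpha\inf_{B_r(x)}u\qquad\text{whenever }B_\varrho(y)\subset B_r(x).
\end{equation}
It also implies the strong maximum principle: a nonnegative supersolution in a connected open set is either positive there or identically zero there.

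For $1<p<\infty$ and bounded open sets $D\Subset D'$, we have the interior estimate
\begin{equation}\label{A4}
\norm u_{W^{2,p}(D)}\le C\bigl(\norm u_{L^1(D')}+\norm{\sA u}_{L^p(D')}\bigr).
\end{equation}
This follows from \cite[Theorem~9.11]{GT} by interpolation. Together with Assumption~\ref{A}\,(ii), it lets us pass to the limit along a subsequence in any locally bounded sequence of solutions on expanding balls.

We also use Adams' trace inequality \cite[Theorem~7.2.2]{AH}. If $1<p<d/2$, $\mu$ is $\beta$-Frostman and $q=\beta p/(d-2p)>p$, then
\begin{equation}\label{A5}
\norm u_{L^q(\mu)}\le C\norm u_{W^{2,p}(\Rd)}\qquad\text{for all }u\in W^{2,p}(\Rd)\cap C_c(\Rd).
\end{equation}

The following result is \cite[Theorem~2.1]{AB}, in the form stated in \cite[Theorem~A.1]{ABR}.

\begin{theorem}
For every ball $B$, the number $\lambda(\cI,B)$ is finite. There is a solution $\psi$ of $\cI\psi+\lambda(\cI,B)\psi=0$ in $B$ with $\psi>0$ in $B$ and $\psi=0$ outside $B$.
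\end{theorem}

Finally, we record the comparison principle in the form that we need; compare \cite[Appendix~A]{ABR}.

\begin{lemma}\label{L-Dir}
Let $D$ be bounded and open. Suppose that $\cI$ has a nonnegative supersolution $\phi$ in $D$ which is positive on $\bar D$.
\begin{itemize}
\item[(a)] Every subsolution $w$ in $D$ with $w\le0$ outside $D$ is nonpositive.
\item[(b)] If $D$ is a ball, then for each $f\in L^d(D)$ there is a unique solution $u=\cG f$ of $\cI u=-f$ in $D$ with $u=0$ outside $D$. The \emph{Green operator} $\cG\colon L^d(D)\to C(\bar D)$ is bounded and preserves nonnegativity.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $t=\max_{\bar D}w/\phi>0$. Then $t\phi-w$ is a nonnegative supersolution with a zero in $D$, so it vanishes on a component of $D$. This is impossible, since it is positive on $\partial D$.

(b) By \cite[Theorem~9.15]{GT}, $\sL$ is an isomorphism from $W^{2,d}(D)\cap W^{1,d}_0(D)$ onto $L^d(D)$. The first space embeds compactly in $C(\bar D)$. So $\cI-\sL$, acting on functions extended by zero, is compact. The assertions follow from (a) and the Fredholm alternative.
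\end{proof}

\end{document}
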